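\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,geometry}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fa}{\mathfrak a}
\newcommand{\dg}{\dot{\mathfrak g}}
\newcommand{\dfh}{\dot{\mathfrak h}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ot}{\otimes}
\newcommand{\CH}{\mathcal H}
\newcommand{\CL}{\mathcal L}
\newcommand{\CF}{\mathcal F}
\newcommand{\U}{\mathcal U}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\MM}{\mathbb M}
\newcommand{\rd}{\mathrm d}
\newcommand{\rk}{\mathrm k}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\no}[1]{{:}#1{:}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemt}[thm]{Lemma}
\newtheorem{prpt}[thm]{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Realizations and characters for toroidal EALAs]{Realizations and characters of integrable representations for toroidal extended affine Lie algebras}
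\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\wt\fg(\mu)$ be the nullity two toroidal extended affine Lie algebra attached to an untwisted affine Kac-Moody algebra $\fg$ and a complex number $\mu$. We give a vertex operator realization of every irreducible highest weight $\wt\fg(\mu)$-module with finite dimensional weight spaces, at any level. These modules are the components of completely reducible loop modules built from free field modules for a local Lie algebra. We determine exactly when a free field module is irreducible, and we treat the two exceptional series by means of symplectic fermions. As a consequence, we obtain a character formula for all irreducible integrable $\wt\fg(\mu)$-modules with finite dimensional weight spaces and non-zero central charge.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the explicit construction of irreducible modules for the toroidal extended affine Lie algebras (EALAs) of nullity $2$, and the computation of their characters. The EALAs \cite{AABGP} generalize the finite dimensional simple Lie algebras and the affine Kac-Moody algebras, which have nullity $0$ and $1$. In those two cases the characters of the integrable highest weight modules are given by the formulas of Weyl and Kac. We shall find the corresponding formula for the nullity $2$ toroidal EALA $\wt\fg(\mu)$.

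Let us recall what is known. Let $\dg$ be a finite dimensional simple Lie algebra with Cartan subalgebra $\dfh$, let
\[\fg=(\C[t_0,t_0^{-1}]\ot\dg)\oplus\C\rk_0\oplus\C\rd_0\]
be its affinization, and put $\fh'=\dfh\oplus\C\rk_0$. Billig \cite{B} constructed irreducible modules for toroidal EALAs by vertex operators. Chen, Li and Tan \cite{CLT1} combined his work with the loop construction of Chari and Pressley \cite{CP}. For weights $\lambda_1,\dots,\lambda_k$ of non-zero level and distinct $a_1,\dots,a_k\in\C^\times$, they defined a loop module for $\wt\fg(\mu)$ and proved that it is completely reducible.

In \cite{CLT2} the same authors classified the irreducible integrable modules with finite dimensional weight spaces and non-trivial action of the core. Those of zero central charge are realized there. Those of non-zero central charge are obtained abstractly, as irreducible quotients of induced modules. After a change of coordinates, their highest weights $\Psi$ have the form
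\begin{equation}\label{intwt}
\Psi(t_1^ny)=\sum_{i=1}^k\lambda_i(y)a_i^n\quad(y\in\fh'),\qquad
-n^2\Psi(t_1^n\rd_0)=\sum_{i=1}^kp_i(n)a_i^n.
\end{equation}
Here the $\lambda_i$ are dominant integral, some of them possibly zero, and the $p_i\in\C[\xi]$ are arbitrary polynomials with $\sum_ip_i(0)=0$. The modules of \cite{CLT1} cover only the case where every $\lambda_i$ has non-zero level and every $p_i$ is a scalar multiple of $\xi^2$. The later constructions in \cite{CLiT,CLY} recover Billig's modules by other methods. To our knowledge, neither a realization nor a character formula was available for the general weight \eqref{intwt}.

We remove both restrictions. We introduce a Lie algebra $\CL$, obtained by expanding $\wt\fg(\mu)$ at a point $t_1=a$ and adding a central element. To each polynomial weight $\psi$ of $\CL$ we attach a free field module
\[M(\psi)=\CF\ot U(\psi),\]
where $\CF$ is the Fock space of two bosons and $U(\psi)$ is an irreducible module for an extension of the Virasoro-affine algebra. Every pair $(\lambda,p)$ determines such a weight. Set $h_l=l(l+1)/2$. We prove that $M(\psi)$ is reducible if and only if $\psi=(0,\kappa+h_l\xi^2)$ with $\kappa\in\C$ and $l\in\N$, and in these exceptional cases we also construct the irreducible module (Theorem \ref{key}). The loop modules formed from the irreducible $\CL$-modules are completely reducible. Up to scalar shifts of $\rd_0$ and $\rd_1$, their components are \emph{all} the irreducible highest weight $\wt\fg(\mu)$-modules with finite dimensional weight spaces, integrable or not, apart from the one dimensional ones (Theorem \ref{main}).

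The characters are assembled from the following series. Write $q=e^{-\delta_0}$ and $\phi=\prod_{n\ge1}(1-q^n)$, and normalize the character of a highest weight module to have leading term $1$. Set
\begin{equation}\label{chi}
\chi_{\lambda,p}=\begin{cases}
\phi^{-\deg p-1}\ch V_\fg(\lambda), & \deg p\ge3,\\[3pt]
\phi^{-3}\big(1+2\sum_{j\ge1}(-1)^jq^{h_{l+j}-h_l}\big), & \lambda=0,\ p=\kappa+h_l\xi^2,\ \kappa\ne0,\\[3pt]
\phi^{-3}\sum_{j\ge0}(-1)^j(2j+1)q^{h_{l+j}-h_l}, & \lambda=0,\ p=h_l\xi^2,\\[3pt]
\phi^{-2}\ch V_\fg(\lambda)\ch L(c',h'), & \text{otherwise}.
\end{cases}
\end{equation}
Here $V_\fg(\lambda)$ and $L(c',h')$ are irreducible highest weight modules for $\fg$ and for the Virasoro algebra, with $c',h'$ given in \eqref{coset}. For dominant integral $\lambda$ their characters are known from the Weyl-Kac formula and from \cite{FF}. Theorem \ref{char} expresses in terms of \eqref{chi} the character of every irreducible integrable module with finite dimensional weight spaces and non-zero central charge. For non-integrable modules the same formula holds when $\Psi$ has the form \eqref{intwt} and no $\lambda_i$ has critical level. For the other non-integrable modules we only reduce the character to those of the $U(\psi)$, which we do not compute.

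The main difficulty is at level zero. The formulas of \cite{B,CLT1} divide by the level, and the proof of irreducibility in \cite{CLT1} recovers the oscillators from the action of the elements $t_0^mt_1^n\rk_0$. At a point with $\lambda_i=0$ these elements act trivially. We determine the singular vectors instead, by reducing the question to a triangular system of linear equations. A similar picture, with exceptional free field modules linked by odd operators, was found by Billig and Futorny \cite{BF} for vector fields on a torus. The idea of localizing a highest weight at its exponents is familiar from \cite{KR,W1}. The use of Ramanujan sums for characters of loop modules follows \cite{W1}; see also \cite{CHZ}.

The paper is organized as follows. Section 2 fixes notation and recalls the classification of \cite{CLT2}. In Section 3 we define $\CL$ and construct its modules. Section 4 contains the main results. They rest on Theorem \ref{key}, which is proved in Section 5.

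Throughout, $\N=\{0,1,2,\dots\}$, $\C^\times=\C\setminus\{0\}$, and $\U(\cdot)$ denotes the universal enveloping algebra.

\section{Toroidal EALAs of nullity $2$}

In this section we describe $\wt\fg(\mu)$ and its highest weight modules. Let $\langle\cdot,\cdot\rangle$ be the normalized invariant form on $\dg$. Put $\mathcal R=\C[t_0^{\pm1},t_1^{\pm1}]$ and $t^{\bm m}=t_0^{m_0}t_1^{m_1}$. Then
\[\wt\fg(\mu)=(\mathcal R\ot\dg)\oplus\mathcal K\oplus\mathcal S.\]
The space $\mathcal K$ is spanned by the $t^{\bm m}\rk_0$ and $t^{\bm m}\rk_1$, subject to $m_0t^{\bm m}\rk_0+m_1t^{\bm m}\rk_1=0$. It commutes with $(\mathcal R\ot\dg)\oplus\mathcal K$. The space $\mathcal S$ is spanned by the degree derivations $\rd_0,\rd_1$ and the elements $\rd(\bm m)=m_0t^{\bm m}\rd_1-m_1t^{\bm m}\rd_0$. With $\omega=m_0n_1-m_1n_0$ and $\rk(\bm m,\bm n)=t^{\bm m+\bm n}(m_0\rk_0+m_1\rk_1)$, the brackets are
\begin{equation}\label{eala}
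\begin{split}
[t^{\bm m}\ot x,t^{\bm n}\ot y]&=t^{\bm m+\bm n}\ot[x,y]+\langle x,y\rangle\rk(\bm m,\bm n),\\
[\rd(\bm m),t^{\bm n}\ot y]&=\omega\,t^{\bm m+\bm n}\ot y,\\
[\rd(\bm m),t^{\bm n}\rk_j]&=\omega\,t^{\bm m+\bm n}\rk_j+(m_0\delta_{j,1}-m_1\delta_{j,0})\rk(\bm m,\bm n),\\
[\rd(\bm m),\rd(\bm n)]&=\omega\,\rd(\bm m+\bm n)+\mu\omega^2\rk(\bm m,\bm n).
\end{split}
\end{equation}
Let $\wh\fg(\mu)$ be the subalgebra spanned by all the above elements except $\rd_1$. A subscript $n$ on a subalgebra denotes the $n$-eigenspace of $\mathrm{ad}\,\rd_1$.

Let $\alpha_0,\dots,\alpha_\ell$ be the simple roots of $\fg$ and $\delta_0$ its null root. Put $\Gamma=\sum\Z\alpha_i$ and $\Gamma_+=\sum\N\alpha_i$. The $\Gamma$-grading gives a decomposition $\wt\fg(\mu)=\wt\fg(\mu)_+\oplus\wt\CH\oplus\wt\fg(\mu)_-$, where $\wt\CH=\wh\CH\oplus\C\rd_1$ and $\wh\CH$ is spanned by $\rk_1$ and the elements $t_1^ny$, $t_1^n\rd_0$ for $y\in\fh'$, $n\in\Z$.

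An irreducible weight $\wt\fg(\mu)$-module $V$ is called a \emph{highest weight module} (of type II in \cite{CLT2}) if it contains an irreducible $\wt\CH$-submodule killed by $\wt\fg(\mu)_+$ and $\rk_1$. This submodule, the top of $V$, determines $V$. By \cite{C} (see \cite[Lemma 3.4]{CLT2}), the top can be identified with $\C[t_1^r,t_1^{-r}]$ for some $r\in\N$, in such a way that $\rd_1$ acts as $t_1\frac{d}{dt_1}$ plus a scalar and
\[y.t_1^m=\Psi(y)t_1^{m+n},\qquad y\in\wh\CH_n,\]
for some $\Psi\in\wh\CH^*$. We call $\Psi$ a highest weight of $V$. Adding scalars to the actions of $\rd_0$ and $\rd_1$ gives another module, called a \emph{shift} of $V$.

\begin{thm}[{\cite[Theorems 3.5 and 3.7]{CLT2}}]\label{class}
Up to shifts and $\mathrm{GL}_2(\Z)$-changes of coordinates, the irreducible integrable $\wt\fg(\mu)$-modules with finite dimensional weight spaces on which $\rk_0,\rk_1$ are not both zero are exactly the irreducible highest weight modules with $\Psi$ as in \eqref{intwt}, where the $a_i\in\C^\times$ are distinct, the $\lambda_i\in(\fh')^*$ are dominant integral and not all zero, and $\sum_ip_i(0)=0$.
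\end{thm}

A function on $\Z$ is \emph{exp-polynomial} if it is a linear combination of functions $n\mapsto n^ja^n$ with $j\in\N$ and $a\in\C^\times$. Equivalently, it satisfies a non-trivial linear recurrence with constant coefficients. The functions $n^ja^n$ are linearly independent on each half-line of $\Z$ (cf.\ \cite[Lemma 2.1]{BZ}). The following necessary condition is of a standard kind.

\begin{lemt}\label{exp}
Let $V$ be an irreducible highest weight module with finite dimensional weight spaces and $\dim V>1$. Then the functions $n\mapsto\Psi(t_1^ny)$, $y\in\fh'$, and $n\mapsto n\Psi(\rd(0,n))$ are exp-polynomial and not all zero.
\end{lemt}
\begin{proof}
Let $e_i,f_i$ be the Chevalley generators of $\fg$. Suppose that $r=0$, and put $b=\Psi(\alpha_i^\vee)$. For $s,n\ge1$ we have
\[(t_1^se_i)(t_1^{-s}e_i)(t_1^nf_i)(t_1^{-n}f_i).1=b(b\delta_{s,n}-2).\]
This matrix must have finite rank, so $b=0$ for all $i$. Then $V$ is one dimensional, a contradiction. Hence $r\ge1$, and the functions are not all zero.

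The vectors $(t_1^{rn}f_i).t_1^{-rn}$, $n\in\Z$, lie in one weight space, so they satisfy a linear relation. Applying $t_1^se_i$ to it, for all $s\in\Z$, gives a recurrence for $\Psi(t_1^n\alpha_i^\vee)$. In the same way, $\rd(-1,rn)$ and $\rd(1,s)$ give a recurrence for $n\Psi(\rd(0,n))+\mu n^2\Psi(t_1^n\rk_0)$.
\end{proof}

\section{Representations of the local algebra}

Let $\CL$ be the vector space spanned by an element $C$ and by $x_{m,j}$ (linear in $x\in\dg$), $K_{m,j}$ and $H_{m,j}$, for $m\in\Z$ and $j\in\N$, with the relations $K_{m,0}=0$ for $m\ne0$. For $A=x,K,H$ put $A_m(\xi)=\sum_jA_{m,j}\xi^j/j!$. From now on we write
\[\zeta=\xi+\eta,\qquad\omega=m\eta-n\xi.\]
Define
\begin{equation}\label{loc}
\begin{split}
[x_m(\xi),y_n(\eta)]&=[x,y]_{m+n}(\zeta)+\langle x,y\rangle\tfrac{\omega}{\zeta}K_{m+n}(\zeta),\\
[H_m(\xi),y_n(\eta)]&=\omega\,y_{m+n}(\zeta),\\
[H_m(\xi),K_n(\eta)]&=\tfrac{\eta\omega}{\zeta}K_{m+n}(\zeta),\\
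[H_m(\xi),H_n(\eta)]&=\omega H_{m+n}(\zeta)+\mu\tfrac{\omega^3}{\zeta}K_{m+n}(\zeta)+m\delta_{m+n,0}C,
\end{split}
\end{equation}
and let the other brackets be zero. The right sides are power series, because $\zeta$ divides $K_{m+n}(\zeta)$ if $m+n\ne0$ and divides $\omega$ if $m+n=0$.

For positive integers $\xi,\eta$ and $C=0$, these are the brackets of the elements $t_0^mt_1^\xi\ot x$, $t_0^mt_1^\xi\rk_0$ and $\rd(m,\xi)$ of $\wt\fg(\mu)$. The Jacobi identity amounts to identities between rational functions, so it holds for indeterminates as well. The term with $C$ comes from the substitution $H_0(\xi)\mapsto H_0(\xi)+C/\xi$. Hence $\CL$ is a Lie algebra. Modulo $C$ and the $x$'s and $K$'s, it is the classical $w_{1+\infty}$-type algebra of Hamiltonians on a cylinder.

The algebra $\CL$ is $\Gamma$-graded, with the index $m$ contributing $m\delta_0$. Thus $\CL=\CL_+\oplus\CL_0\oplus\CL_-$, where $\CL_0$ is abelian and is spanned by $C$, $K_{0,j}$, $H_{0,j}$ and $y_{0,j}$ for $y\in\dfh$. There is a second grading, by \emph{order}, in which $x_{m,j}$ and $K_{m,j}$ have order $j$, $H_{m,j}$ has order $j-1$, and $C$ has order $-2$. In a $\Gamma$-graded module, a vector of degree $-\gamma$ is said to have \emph{depth} $\gamma(\rd_0)$. Highest weight vectors are placed in degree $0$.

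A \emph{polynomial weight} is a functional $\psi\in\CL_0^*$ that vanishes in all large orders. We denote by $V(\psi)$ the irreducible highest weight $\CL$-module with highest weight $\psi$, and we put
\[p_\psi(\xi)=\psi(C)+\xi\,\psi(H_0(\xi))=\kappa+\nu\xi+h\xi^2+\cdots.\]
So $\kappa=\psi(C)$, $\nu=\psi(H_{0,0})$ and $h=\psi(H_{0,1})$. We write $\psi=(\lambda,p)$, with $\lambda\in(\fh')^*$, if $p_\psi=p$ and
\[\psi(y_0(\xi))=\lambda(y)\quad(y\in\dfh),\qquad\psi(K_0(\xi))=\lambda(\rk_0).\]
The weights $(0,\kappa+h_l\xi^2)$, with $\kappa\in\C$ and $l\in\N$, are called \emph{exceptional}.

The elements of non-negative order span a subalgebra of $\CL$. It maps onto the Witt algebra, spanned by the images of the $H_{m,1}$. Let $\fa$ be its central extension by the pullback of the cocycle $-\frac16(m^3-m)\delta_{m+n,0}$. The new central element will always act as $1$. In $\fa$ we write $T_{m,j}$ for $H_{m,j}$ $(j\ge1)$ and $L_m$ for $T_{m,1}$. Let $U(\psi)$ be the irreducible highest weight $\fa$-module whose highest weight is the restriction of $\psi$, and let $v_\psi$ be its highest weight vector. We shall use the following fact several times:
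\begin{equation}\label{ideal}
\text{a $\Gamma$-graded ideal $\mathfrak i\subset\fa$ with $\psi(\mathfrak i_0)=0$ acts trivially on $U(\psi)$.}
\end{equation}
Indeed, $\mathfrak iU(\psi)=\U(\fa_-)\mathfrak i_-v_\psi$ is a proper submodule. In particular the elements of large order act trivially, and $U(\psi)$ has finite dimensional homogeneous components. For $A=x,K,T$ we have the fields
\[A_{(j)}(z)=\sum_mA_{m,j}z^{-m},\qquad A_\xi(z)=\sum_jA_{(j)}(z)\frac{\xi^j}{j!}\]
on $U(\psi)$, where $T_{(0)}=0$. The field $A_\xi(z)$ is polynomial in $\xi$. We put $L(z)=T_{(1)}(z)$.

Let $\CF=\C[I_{-n},X_{-n}\mid n\ge1]$, where $I_{-n}$ and $X_{-n}$ have degree $-n\delta_0$. For $n\ge1$ put $I_n=n\,\partial/\partial X_{-n}$ and $X_n=n\,\partial/\partial I_{-n}$, and set
\[I=\sum_{n\ne0}I_nz^{-n},\qquad X=\sum_{n\ne0}X_nz^{-n}.\]
Then $[I_m,X_n]=m\delta_{m+n,0}$ and $[I_m,I_n]=[X_m,X_n]=0$. Normal ordering places positive modes on the right. For a series $f=\sum f_nz^n$ we write $f'=z\,df/dz$ and $\int f=f_0$. For a field $A=\sum A_nz^{-n}$ we write $A[f]=\sum f_nA_n$, normally ordered when $A=I$.

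The next result extends the formulas of \cite{B} and \cite[Proposition 3.2]{CLT1}.

\begin{prpt}\label{free}
For every polynomial weight $\psi$ there is a representation $\rho$ of $\CL$ on $M(\psi)=\CF\ot U(\psi)$ such that, with $f=z^me^{\xi X}$,
\begin{gather*}
\rho(x_m(\xi))=x_\xi[f],\qquad\rho(K_m(\xi))=K_\xi[f],\qquad\rho(C)=\kappa,\\
\rho(H_m(\xi))=I[f]+T_\xi[f]+\mu\xi^2K_\xi[X''f]+\int\Big(\nu f+\kappa\frac{f-z^m}{\xi}-\frac\kappa2Xf\Big).
\end{gather*}
The vector $1\ot v_\psi$ is a highest weight vector of weight $\psi$. For each $w\in M(\psi)$, the series $\rho(A_m(\xi))w$ are polynomials in $\xi$.
\end{prpt}
\begin{proof}
Put $g=z^ne^{\eta X}$, so that $fg=z^{m+n}e^{\zeta X}$. Consider the bilinear expressions
\begin{align*}
B_1(f,g)&=\eta f'g-\xi fg',\\
B_3(f,g)&=\eta^3f'''g-3\eta^2\xi f''g'+3\eta\xi^2f'g''-\xi^3fg''',
\end{align*}
which satisfy $B_i(z^m,z^n)=\omega^iz^{m+n}$. From $f'=(m+\xi X')f$ and $g'=(n+\eta X')g$ we get
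\begin{equation}\label{B}
\begin{split}
B_1(f,g)&=\omega fg,\\
B_3(f,g)&=\big(\omega^3+\xi\eta\zeta(3\omega X''+(\eta-\xi)X''')\big)fg,\\
B_1(f,X''g)&=(\omega X''-\xi X''')fg,\\
B_1(X''f,g)&=(\omega X''+\eta X''')fg.
\end{split}
\end{equation}
Since $T_\xi$ corresponds to $H(\xi)-H(0)$, the relations of $\fa$ read
\begin{align}
[x_\xi[f],y_\eta[g]]&=[x,y]_\zeta[fg]+\langle x,y\rangle\zeta^{-1}K_\zeta[B_1(f,g)],\label{r1}\\
[T_\xi[f],y_\eta[g]]&=y_\zeta[B_1(f,g)]-\eta\,y_\eta[f'g],\label{r2}\\
[T_\xi[f],K_\eta[g]]&=\eta\zeta^{-1}K_\zeta[B_1(f,g)]-\eta K_\eta[f'g],\label{r3}\\
[T_\xi[f],T_\eta[g]]&=T_\zeta[B_1(f,g)]+\mu\zeta^{-1}K_\zeta[B_3(f,g)]-\frac{\xi\eta}6\int(f'''-f')g\label{r4}\\
&\quad-\eta T_\eta[f'g]-\mu\eta^2K_\eta[f'''g]+\xi T_\xi[fg']+\mu\xi^2K_\xi[fg'''].\notag
\end{align}
These hold for arbitrary Laurent polynomials $f,g$. They remain valid for our $f,g$, and for $X''f$ and $X''g$, because the $X_n$ commute with each other and with $\fa$.

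On $\CF$ we have $[I[f],X]=f'$, and hence
\begin{equation}\label{r5}
[I[f],g]=\eta f'g,\qquad[I[f],X''g]=f'''g+\eta f'X''g.
\end{equation}
Wick's theorem gives
\begin{equation}\label{r6}
[I[f],I[g]]=I[B_1(f,g)]+\frac{\xi\eta}6\int(f'''-f')g.
\end{equation}
The first term comes from the single contractions. The second comes from the double contraction, since $(\sum_{s>0}su^s)^2=\sum_{s>0}\frac{s^3-s}6u^s$.

The first three relations of \eqref{loc} follow from \eqref{B}--\eqref{r3} and \eqref{r5}, and the operators $K_\xi[f]$ clearly commute with each other and with the $y_\eta[g]$. For the fourth relation, assume first that $\nu=\kappa=0$. We expand $[\rho(H_m(\xi)),\rho(H_n(\eta))]$ using \eqref{r3}--\eqref{r6}. The terms with $T_\eta,K_\eta$ that come from \eqref{r3} and \eqref{r4} cancel those that come from \eqref{r5}. The same holds for $T_\xi,K_\xi$, and the two integrals cancel each other. What remains is
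\[\omega I[fg]+\omega T_\zeta[fg]+\mu\zeta^{-1}K_\zeta\big[B_3(f,g)+\eta^3B_1(f,X''g)+\xi^3B_1(X''f,g)\big].\]
By \eqref{B} the argument of $K_\zeta$ equals $(\omega^3+\zeta^3\omega X'')fg$, which is the required result.

For general $\nu$ and $\kappa$, let $R_m(\xi)$ be the integral in $\rho(H_m(\xi))$. It involves only the modes of $X$, so it affects only the fourth relation. We have
\[[I[f],R_n(\eta)]=\int\Big(\nu\eta+\frac\kappa2(1-\eta X)\Big)f'g.\]
Also $\int f'g=-\int fg'=\frac\omega\zeta\int fg$, by \eqref{B}. Therefore
\begin{align*}
[I[f],R_n(\eta)]-[I[g],R_m(\xi)]&=\omega\int\Big(\nu+\frac\kappa\zeta-\frac\kappa2X\Big)fg\\
&=\omega R_{m+n}(\zeta)+m\delta_{m+n,0}\kappa.
\end{align*}
So $\rho$ is a representation.

The assertion on $1\ot v_\psi$ is immediate from the formulas. Finally, let $w$ have depth $N$. A normally ordered monomial in $\rho(A_m(\xi))$ that does not kill $w$ contains at most $N$ positive and at most $N-m$ negative modes of $X$. This bounds the power of $\xi$.
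\end{proof}

Next we describe $U(\psi)$ for $\psi=(\lambda,p)$. Let $\mathrm h^\vee$ be the dual Coxeter number and $\dot\rho$ the Weyl vector of $\dg$. Put $c=\lambda(\rk_0)$ and $\dot\lambda=\lambda|_{\dfh}$. If $c\ne-\mathrm h^\vee$, set
\begin{equation}\label{coset}
c'=24\mu c-2-\frac{c\dim\dg}{c+\mathrm h^\vee},\qquad
h'=h+\mu c-\frac{\langle\dot\lambda,\dot\lambda+2\dot\rho\rangle}{2(c+\mathrm h^\vee)},
\end{equation}
where $h$ is the coefficient of $\xi^2$ in $p$.

\begin{lemt}\label{sug}
Let $\psi=(\lambda,p)$ with $c\ne-\mathrm h^\vee$. Then $U(\psi)\cong V_\fg(\lambda)\ot W$, with the $x_{m,0}$ acting on the first factor. If $\deg p\le2$, then $W=L(c',h')$. If $\deg p\ge3$, then $\ch W=\phi^{1-\deg p}$.
\end{lemt}
\begin{proof}
Let $N=\max(1,\deg p-1)$. By \eqref{ideal}, the $x_{m,j},K_{m,j}$ with $j\ge1$ and the $T_{m,j}$ with $j>N$ act trivially. Modulo these, the $x_{m,0}$ and $K_{0,0}$ span $[\fg,\fg]$, and they commute with the $T_{m,j}$ for $j\ge2$. Moreover
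\[[T_{m,i},T_{n,j}]=(mj-ni)T_{m+n,i+j-1}+\delta_{i,1}\delta_{j,1}\delta_{m+n,0}\Big(2\mu cm^3-\frac{m^3-m}6\Big).\]
Replace $T_{m,1}$ by $T_{m,1}+\mu c\delta_{m,0}-L_m^{\rm Sug}$, where the $L_m^{\rm Sug}$ are the Sugawara operators. The $T_{m,j}$ then commute with $[\fg,\fg]$ and satisfy the same relations, with the central term changed to $c'(m^3-m)/12$. Hence $U(\psi)\cong V_\fg(\lambda)\ot W$, where $W$ is the irreducible highest weight module for these relations with weight $h'$ on $T_{0,1}$ and $\psi(H_{0,j})$ on $T_{0,j}$, $2\le j\le N$. This settles the case $N=1$.

Let $N\ge2$, so that $\psi(H_{0,N})\ne0$. We show that $W$ is a Verma module, by a triangularity argument like the one for truncated current algebras in \cite{W2}. Put $e=N-1$. For a PBW monomial $P=T_{-m_1,j_1}\cdots T_{-m_s,j_s}$ of length $s$ and order $o$, the monomial
\[P^*=T_{m_s,N+1-j_s}\cdots T_{m_1,N+1-j_1}\]
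has order $es-o$. Let $P'$ be a PBW monomial of the same depth, with length $s'$ and order $o'$. The scalar by which $P^*P'$ acts on the highest weight vector is a sum of terms. Each term divides the factors into groups that meet both $P^*$ and $P'$, and each group contributes the value of the highest weight on an iterated bracket of its members.

A group of order greater than $e$ contributes zero. So a non-zero term requires $es-o+o'\le e\min(s,s')$, that is,
\[o'\le o\qquad\text{and}\qquad o'-es'\le o-es.\]
The matrix of these scalars is therefore block triangular with respect to $2o-es$. A non-zero term in a diagonal block has $o=o'$ and $s=s'$, so it consists of $s$ pairs of order $e$. Such a pair has the form $(T_{m,N+1-j},T_{-m,j})$ and contributes $m(N+1)\psi(H_{0,N})$. Thus the diagonal blocks are invertible diagonal matrices, and the Verma module is irreducible. Its character is $\phi^{-N}$.
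\end{proof}

We close this section with the modules needed for the exceptional weights. Fix $\kappa$ and put $M_l=M(0,\kappa+h_l\xi^2)=\CF\ot L(-2,h_l)$. Let $\Lambda$ be the Fock space of the symplectic fermions \cite{Ka}. It is the exterior algebra on $\theta^\pm_{-n}$, $n\ge1$, and it carries the fields $\theta^\pm=\sum_{n\ne0}\theta_n^\pm z^{-n}$, with
\[\{\theta^+_m,\theta^-_n\}=m\delta_{m+n,0},\qquad\{\theta_m^\pm,\theta_n^\pm\}=0.\]
The field $L=\no{\theta^-\theta^+}$ is a Virasoro field of central charge $-2$. It commutes with the copy of $\mathfrak{sl}_2$ generated by the derivations $E:\theta^-\mapsto\theta^+\mapsto0$ and $F:\theta^+\mapsto\theta^-\mapsto0$.

By the Jacobi triple product identity, the multiplicity space in $\Lambda$ of the irreducible $\mathfrak{sl}_2$-module $\C^{l+1}$ has graded dimension $(q^{h_l}-q^{h_{l+1}})/\phi$. By \cite{FF} this is the graded dimension of $L(-2,h_l)$, so the multiplicity space is that module. Consequently
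\[\MM:=\CF\ot\Lambda=\bigoplus_{l\ge0}\C^{l+1}\ot M_l,\qquad Z(M_l)=\phi^{-3}(q^{h_l}-q^{h_{l+1}}),\]
where $Z$ denotes the trace of $q^{H_{0,1}}$. We identify $M_l$ with the space of $\mathfrak{sl}_2$-highest weight vectors of weight $l$ in $\MM$. Put
\[Y=I-\frac\kappa2X,\qquad Q^\pm=\sum_{n\ne0}\frac1nY_n\theta^\pm_{-n},\]
and define
\begin{equation}\label{S}
S_l=\begin{cases}
\{w\in M_l\mid Q^+w=0\},&\kappa\ne0,\ l\ge0,\\
Q^+Q^-M_{l-1},&\kappa=0,\ l\ge1,\\
\C,&\kappa=0,\ l=0.
\end{cases}
\end{equation}

\begin{lemt}\label{ferm}
Each $S_l$ is an $\CL$-module, and $Z(S_l)=q^{h_l}\chi_{0,\kappa+h_l\xi^2}$. If $\kappa\ne0$, then $M_l\cong S_l\oplus S_{l+1}$. If $\kappa=0$ and $l\ge1$, then $S_l$ is both a submodule and a quotient of $M_{l-1}$.
\end{lemt}
\begin{proof}
The $x_{m,j}$ and $K_{m,j}$ act trivially on $\MM$, and
\[\sum_m\rho(H_m(\xi))z^{-m}=\no{(Y+\xi\theta^-\theta^+)e^{\xi X}}+\kappa\frac{e^{\xi X}-1}\xi.\]
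The operators $Q^\pm$ kill the vacuum and satisfy
\[[Q^\pm,X]=\theta^\pm,\quad[Q^\pm,Y]=-\kappa\theta^\pm,\quad\{Q^\pm,\theta^\mp\}=\mp Y,\quad\{Q^\pm,\theta^\pm\}=0.\]
These brackets preserve mode numbers, and hence normal ordering. Since $\no{\theta^\pm\theta^\pm}=0$, the bracket of $Q^\pm$ with the above field is
\[\no{(-\kappa-\xi Y+\xi Y+\kappa)\theta^\pm e^{\xi X}}=0.\]
So $Q^\pm$ commute with $\CL$. They span a copy of $\C^2$ under $\mathfrak{sl}_2$, and evaluation on the generators gives
\[(Q^+)^2=\kappa E,\qquad(Q^-)^2=-\kappa F,\qquad\{Q^+,Q^-\}=-\kappa[E,F].\]

Let $\kappa\ne0$. Then we have an action of $\mathfrak{osp}(1|2)$ on each eigenspace of $H_{0,1}$ in $\MM$. The finite dimensional $\mathfrak{osp}(1|2)$-modules are completely reducible \cite{DH}, and the irreducible module of highest weight $l\in\N$ restricts to $\C^{l+1}\oplus\C^l$ over $\mathfrak{sl}_2$. Its multiplicity space in $\MM$ is $S_l$. Hence $M_l\cong S_l\oplus S_{l+1}$, and $Z(S_l)=\sum_{j\ge0}(-1)^jZ(M_{l+j})$, as claimed.

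Let $\kappa=0$. Then $Q^\pm$ generate an exterior algebra $\mathcal E$. The operator $Q^+Q^-$ commutes with $\mathfrak{sl}_2$, so it is an endomorphism of each $M_l$. For each $n\ge1$, the span of $X_{-n},\theta^\pm_{-n},I_{-n}$ is a free $\mathcal E$-module of rank one, and $\MM$ is the supersymmetric algebra on the sum of these spaces. Tensor powers of a free $\mathcal E$-module are free, and so are their direct summands, because $\mathcal E$ is local. Thus the span of the non-constant monomials in $\MM$ is free over $\mathcal E$. As a graded $\mathfrak{sl}_2$-module it is therefore isomorphic to
\[\mathcal E\ot Q^+Q^-\MM=(\C\oplus\C^2\oplus\C)\ot\bigoplus_{l\ge1}\C^l\ot S_l.\]
This gives $Z(M_l)=Z(S_l)+2Z(S_{l+1})+Z(S_{l+2})$ for $l\ge1$. Hence
\[Z(S_l)=\sum_{j\ge0}(-1)^j(j+1)Z(M_{l+j})=\phi^{-3}\sum_{j\ge0}(-1)^j(2j+1)q^{h_{l+j}}.\]
For $l=0$ the last expression equals $1$, by Jacobi's formula for $\phi^3$.
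\end{proof}

\section{Loop representations and their characters}

The results of this section depend on the following description of the irreducible $\CL$-modules. We postpone its proof to Section 5.

\begin{thm}\label{key}
Let $\psi$ be a polynomial weight.

(i). The module $M(\psi)$ is irreducible, and so equals $V(\psi)$, if and only if $\psi$ is not exceptional.

(ii). If $\psi=(0,\kappa+h_l\xi^2)$, then $V(\psi)$ is the module $S_l$ of \eqref{S}.
\end{thm}

Fix $k\ge1$, distinct numbers $a_1,\dots,a_k\in\C^\times$, and non-zero polynomial weights $\psi_1,\dots,\psi_k$ such that
\begin{equation}\label{sum}
\kappa_1+\cdots+\kappa_k=0,\qquad\text{where }\kappa_i=\psi_i(C).
\end{equation}
Put $\wh V(\bm\psi,\bm a)=V(\psi_1)\ot\cdots\ot V(\psi_k)$, and let $v_{\bm\psi}$ be the product of the highest weight vectors. A superscript $(i)$ denotes the action on the $i$-th factor. Set $\bar K_m(\xi)=-mK_m(\xi)/\xi$, which is a power series. By Proposition \ref{free} we may substitute integers for $\xi$ and define
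\begin{equation}\label{act}
\begin{aligned}
t_0^mt_1^n\ot x&\mapsto\sum_ia_i^nx_m(n)^{(i)},&
t_0^mt_1^n\rk_0&\mapsto\sum_ia_i^nK_m(n)^{(i)},\\
\rd(m,n)&\mapsto\sum_ia_i^nH_m(n)^{(i)}\quad(m\ne0),\quad&
t_0^mt_1^n\rk_1&\mapsto\sum_ia_i^n\bar K_m(n)^{(i)},\\
\rd(0,n)&\mapsto\sum_ia_i^n\Big(H_0(n)^{(i)}+\frac{\kappa_i}n\Big)\quad(n\ne0).&&
\end{aligned}
\end{equation}
We let $\rd_0$ act as minus the depth.

\begin{prpt}\label{tensor}
These formulas make $\wh V(\bm\psi,\bm a)$ an irreducible $\wh\fg(\mu)$-module. The vector $v_{\bm\psi}$ is killed by $\wt\fg(\mu)_+$, $\rk_1$ and $\rd_0$, and $\wh\CH$ acts on it by the functional $\Psi$ with
\begin{equation}\label{Psi}
\begin{gathered}
\Psi(t_1^n\ot y)=\sum_ia_i^n\psi_i(y_0(n))\quad(y\in\dfh),\qquad
\Psi(t_1^n\rk_0)=\sum_ia_i^n\psi_i(K_0(n)),\\
n\Psi(\rd(0,n))=\sum_ia_i^np_{\psi_i}(n).
\end{gathered}
\end{equation}
\end{prpt}
\begin{proof}
We have $mK_m(\xi)+\xi\bar K_m(\xi)=0$. Put $J=\frac\omega\zeta K_{m+n}(\zeta)$. Then
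\begin{gather*}
J=mK_{m+n}(\zeta)+\xi\bar K_{m+n}(\zeta),\\
[H_m(\xi),K_n(\eta)]=\omega K_{m+n}(\zeta)-\xi J,\qquad
[H_m(\xi),\bar K_n(\eta)]=\omega\bar K_{m+n}(\zeta)+mJ.
\end{gather*}
In this form the relations \eqref{loc} have no denominators, and they specialize to \eqref{eala} up to the term $m\delta_{m+n,0}C$. When $\zeta\ne0$, this term is accounted for by the summands $\kappa_i/n$ in \eqref{act}, since $\omega=m\zeta$ for $m+n=0$. When $\zeta=0$, it contributes $m\sum_i\kappa_i$, which vanishes by \eqref{sum}. So we have a representation, and \eqref{Psi} is clear.

Let $W$ be a submodule and $w\in W$. For fixed $m$, each of the functions $(t_0^mt_1^n\ot x).w$, $t_0^mt_1^n\rk_0.w$ and $n\,\rd(m,n).w$ of $n\ge1$ is a finite sum $\sum_{i,j}a_i^nn^jw_{ij}$ with values in $W$. By linear independence, all the $w_{ij}$ lie in $W$, as in \cite[Section 5]{CLT1}. Hence $W$ is stable under the action of $\CL$ on each factor separately. The factors are irreducible and have only scalar endomorphisms, so $W$ is zero or the whole space.
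\end{proof}

Now form the loop module $\wt V(\bm\psi,\bm a)=\wh V(\bm\psi,\bm a)\ot\C[t_1,t_1^{-1}]$, with
\[y.(w\ot t_1^s)=(y.w)\ot t_1^{s+n}\quad(y\in\wh\fg(\mu)_n),\qquad\rd_1.(w\ot t_1^s)=s\,w\ot t_1^s.\]
The numbers $u\in\C^\times$ for which $(a_i,\psi_i)\mapsto(ua_i,\psi_i)$ permutes the $k$ pairs form a finite cyclic group. Let $r$ be its order and $\varepsilon$ a generator. Let $\sigma$ be the permutation of the tensor factors that moves the factor at $a_i$ to the place of $\varepsilon^{-1}a_i$. Let $\wh V^j$ be its $\varepsilon^j$-eigenspace, and put
\[\wt V^i(\bm\psi,\bm a)=\bigoplus_{n\in\Z}\wh V^{n-i}\ot t_1^n.\]

Our first main result contains \cite[Theorem 4.5]{CLT1}, which is the case $\psi_i=(\lambda_i,p_i)$ with $\lambda_i(\rk_0)\ne0$ and $p_i\in\C\xi^2$.

\begin{thm}\label{main}
(i). The $\wt\fg(\mu)$-module $\wt V(\bm\psi,\bm a)$ is the direct sum of the submodules $\wt V^i(\bm\psi,\bm a)$, $0\le i<r$. Each of these is an irreducible highest weight module with finite dimensional weight spaces.

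(ii). Every irreducible highest weight $\wt\fg(\mu)$-module with finite dimensional weight spaces is one dimensional or is a shift of some $\wt V^0(\bm\psi,\bm a)$.

(iii). Up to shifts and changes of coordinates, the irreducible integrable $\wt\fg(\mu)$-modules with finite dimensional weight spaces and non-zero central charge are exactly the $\wt V^0(\bm\psi,\bm a)$ with $\psi_i=(\lambda_i,p_i)$, where the $\lambda_i$ are dominant integral and not all zero.
\end{thm}
\begin{proof}
For (i) we follow \cite{CP}. By \eqref{act}, $\sigma y\sigma^{-1}=\varepsilon^ny$ for $y\in\wh\fg(\mu)_n$. So the $\wt V^i(\bm\psi,\bm a)$ are submodules, and their direct sum is the whole module.

One of the exp-polynomial functions in \eqref{Psi} is non-zero. Hence the set $\{n\mid\Psi(\wh\CH_n)\ne0\}$ contains integers of both signs, and the semigroup it generates is a group $r'\Z$ with $r'\ge1$. A number $u$ satisfies $u^{r'}=1$ if and only if multiplication by $u^n$ fixes the functions \eqref{Psi}. By linear independence, this means that $u$ permutes the pairs $(a_i,\psi_i)$. Thus $r'=r$, and the vectors $v_{\bm\psi}\ot t_1^n$ with $n\equiv i\pmod r$ span an irreducible $\wt\CH$-module.

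By Proposition \ref{tensor}, $\wh V^j$ is the sum of the spaces $\U(\wh\fg(\mu))_sv_{\bm\psi}$ with $s\equiv j\pmod r$. So this $\wt\CH$-module generates $\wt V^i(\bm\psi,\bm a)$. Conversely, a non-zero submodule of $\wt V^i(\bm\psi,\bm a)$ contains a non-zero weight vector $w\ot t_1^n$ killed by $\wt\fg(\mu)_+$. Proposition \ref{tensor} forces $w\in\C v_{\bm\psi}$. This proves (i).

In (ii), let $\dim V>1$. By Lemma \ref{exp}, the highest weight of $V$ has the form \eqref{Psi} for some distinct $a_i$ and non-zero polynomial weights $\psi_i$. Taking $n=0$ in the last equation of \eqref{Psi} gives \eqref{sum}. Then $V$ has the same top as a shift of $\wt V^0(\bm\psi,\bm a)$, so the two are isomorphic.

Since $\rd(0,n)=-nt_1^n\rd_0$, formula \eqref{Psi} becomes \eqref{intwt} when $\psi_i=(\lambda_i,p_i)$. So (iii) follows from Theorem \ref{class}.
\end{proof}

We turn to the characters. For a series $\chi$ in the $e^{-\gamma}$, $\gamma\in\Gamma_+$, let $\chi^{[d]}$ be the result of replacing each $e^{-\gamma}$ by $e^{-d\gamma}$. Let $c_d(n)$ be the Ramanujan sum, that is, the sum of the $n$-th powers of the primitive $d$-th roots of unity. We record the eigenvalue $n$ of $\rd_1$ by $e^{n\delta_1}$, and we measure weights from the weight of $v_{\bm\psi}\ot1$.

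\begin{thm}\label{char}
Let $\chi=\prod_j\ch V(\psi_j)$, where $a_j$ runs over representatives of the orbits of $\langle\varepsilon\rangle$ on $\{a_1,\dots,a_k\}$. Then
\[\ch\wt V^i(\bm\psi,\bm a)=\frac1r\sum_{n\in\Z}e^{n\delta_1}\sum_{d\mid r}c_d(n-i)\big(\chi^{[d]}\big)^{r/d}.\]
If $\psi$ is not exceptional, then $\ch V(\psi)=\phi^{-2}\ch U(\psi)$. If $\psi=(\lambda,p)$ with $\lambda(\rk_0)\ne-\mathrm h^\vee$, then $\ch V(\psi)$ is the series $\chi_{\lambda,p}$ of \eqref{chi}. In particular, this gives the characters of all the modules in Theorem \ref{main} (iii).
\end{thm}
\begin{proof}
The group $\langle\varepsilon\rangle$ acts freely on the $a_j$. So $\wh V(\bm\psi,\bm a)=W^{\ot r}$ with $\ch W=\chi$, and $\sigma$ is a cyclic shift of the factors. A power of $\sigma$ of order $d$ has $r/d$ cycles of length $d$, so its graded trace is $(\chi^{[d]})^{r/d}$. The first formula follows by taking the trace of the projection $\frac1r\sum_s\varepsilon^{-(n-i)s}\sigma^s$ onto $\wh V^{n-i}$. The other assertions follow from Theorem \ref{key} and Lemmas \ref{sug} and \ref{ferm}, since $\ch\CF=\phi^{-2}$.
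\end{proof}

The choice $\psi_i=(0,p_i)$ for all $i$ gives the highest weight modules on which $(\mathcal R\ot\dg)\oplus\mathcal K$ acts trivially. So Theorems \ref{main} and \ref{char} also give realizations and characters for the irreducible highest weight modules, with finite dimensional weight spaces, of the centerless Virasoro-like algebra (cf.\ \cite{LS}).

\section{Proof of Theorem \ref{key}}

We deduce the theorem from a sequence of lemmas on \emph{singular vectors}, that is, vectors killed by $\CL_+$. Write $U=U(\psi)$, and let $(A)_m$ denote the coefficient of $z^{-m}$ in a field $A$.

We grade $M(\psi)$ by \emph{charge}, giving $I_{-n}$, $X_{-n}$ and $U$ the charges $1$, $-1$ and $0$. Then every $I_n$ raises the charge by $1$ and every $X_n$ lowers it by $1$. Each operator $\rho(A)$, $A\in\CL$, is a finite sum of operators that are homogeneous for the charge.

Let $w$ be a non-zero $\Gamma$-homogeneous singular vector. Let $v$ be its non-zero component of highest charge, and let $d$ be that charge. For every $A\in\CL_+$, the part of $\rho(A)$ of highest charge kills $v$.

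\begin{lemt}\label{l1}
One has $v\in\C[I_{-1},I_{-2},\dots]\ot U$, and so $d\ge0$. If $d=0$, then $w\in\C(1\ot v_\psi)$.
\end{lemt}
\begin{proof}
For $m>0$ we have $\rho(H_{m,0})=I_m+\frac\kappa2X_m$. Hence $I_mv=0$, which is the first assertion.

Let $d=0$, so that $v\in1\ot U$. Let $A\in\CL_+$ be one of the elements $x_{m,j}$, $K_{m,j}$, $H_{m,j}$, of non-negative order. Then $\rho(A)$ has no part of positive charge. Its part of charge zero is the action of $A$ on $U$, with the extra term $(\no{IX})_m$ if $A=H_{m,1}$. This term kills $1\ot U$. So $\fa_+v=0$, and $v$ has degree $0$. Hence $w$ has degree $0$.
\end{proof}

In the next three lemmas we assume that $d\ge1$.

\begin{lemt}\label{l2}
One has $\psi=(0,\kappa+\nu\xi+h\xi^2)$ and $U=L(-2,h)$.
\end{lemt}
\begin{proof}
Let $s$ be the largest positive integer with $X_sv\ne0$. Suppose that $A=\sum A_mz^{-m}$ is a field on $U$ with
\begin{equation}\label{AX}
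A_mv=0\quad\text{and}\quad(AX)_mv=0\qquad\text{for all }m>0.
\end{equation}
In $(AX)_sv=\sum_{n\ne0}A_{s-n}X_nv$, the terms with $n<s$ vanish by the first condition, and those with $n>s$ vanish by the choice of $s$. Hence
\begin{equation}\label{A0}
A_0X_sv=0.
\end{equation}
We distinguish three cases. In each of them $j$ is taken as large as possible.
\begin{enumerate}
\item[(a)] $\psi(K_{0,j})\ne0$ for some $j\ge0$. Put $A=K_{(j)}$. By \eqref{ideal}, $K_{(i)}=0$ for $i>j$.
\item[(b)] Case (a) does not hold, and $\psi(y_{0,j})\ne0$ for some $j\ge1$ and $y\in\dfh$. Put $A=y_{(j)}$. By \eqref{ideal}, $y_{(i)}=0$ for $i>j$.
\item[(c)] Neither (a) nor (b) holds, and $\psi(H_{0,j})\ne0$ for some $j\ge2$. Put $A=T_{(j)}$. By \eqref{ideal}, $K_\xi=0$, and $T_{(i)}=0$ for $i>j$.
\end{enumerate}
Let $G$ stand for $K$, $y$ or $H$ in these three cases. Proposition \ref{free} gives
\[\rho(G_{m,j})=A_m+\cdots,\qquad\rho(G_{m,j+1})=(j+1)(AX)_m+\cdots,\]
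where the dots denote terms of lower charge. In case (c) this uses $j\ge2$ and the fact that $\no{IX^i}$ has charge $1-i$. Thus \eqref{AX} holds.

If $A=K_{(0)}$, then $A_0$ is a non-zero scalar. Otherwise $A_0$ has positive order, so $\mathrm{ad}\,A_0$ is nilpotent on the image of $\fa$ in $\mathrm{End}\,U$. Then $A_0-\psi(A_0)$ is locally nilpotent on $U$. In either case $A_0$ is injective, which contradicts \eqref{A0}.

So none of (a)--(c) holds, and $\psi=(\lambda,p)$ with $\lambda(\rk_0)=0$ and $\deg p\le2$. For every $x\in\dg$ we now have $\rho(x_{m,0})=x_{m,0}$ and $\rho(x_{m,1})=(x_{(0)}X)_m$, so \eqref{AX} holds for $A=x_{(0)}$. By \eqref{A0}, the non-zero vector $X_sv$ is killed by all $x_{m,0}$ with $m\ge0$. By Lemma \ref{sug}, $M(\psi)$ is a direct sum of copies of $V_\fg(\lambda)$ under the $x_{m,0}$. Hence $\lambda=0$, and the same lemma gives $U=L(-2,h)$.
\end{proof}

Let $N$ be the depth of $w$. For a $d$-tuple $\bm n$ of positive integers, put
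\[v_{\bm n}=X_{n_1}\cdots X_{n_d}v\in U.\]
This vector is symmetric in $\bm n$ and has depth $N-|\bm n|$, where $|\bm n|=\sum n_i$. For $|\bm n|=N$ we write $v_{\bm n}=\pi(\bm n)v_\psi$.

\begin{lemt}\label{l3}
One has $d=1$, $h=N(N-1)/2$ and $\pi(N)\ne0$.
\end{lemt}
\begin{proof}
For $j\ge1$, the part of $\rho(H_{m,j})$ of highest charge is $(\no{IX^j}+jLX^{j-1})_m$. Apply it to $v$ and set the variables $X_{-n}$ equal to zero. With $X_+=\sum_{n>0}X_nz^{-n}$, we get
\begin{equation}\label{E}
\sum_{n>0}I_{-n}(X_+^j)_{m+n}v+j\sum_{n\ge0}L_{m-n}(X_+^{j-1})_nv=0,\qquad m>0.
\end{equation}
For $j=1$ this says that
\begin{equation}\label{E1}
L_mv_{\bm n}=-\sum_{i=1}^dn_i\,v_{(n_1,\dots,n_i+m,\dots,n_d)},\qquad m>0.
\end{equation}
So a non-zero $v_{\bm n}$ with $|\bm n|$ maximal is a highest weight vector of $U$. Hence $\pi\ne0$.

Let $|\bm n|=N$, and let $\bm n^{i,s}$ be obtained from $\bm n$ by replacing $(n_1,n_i)$ with $(s,n_1+n_i-s)$. Take $j=2$ and $m=n_1$ in \eqref{E}, and apply $X_{n_2}\cdots X_{n_d}$. This gives
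\[\sum_{i=2}^dn_i\sum_{s=1}^{n_1+n_i-1}\pi(\bm n^{i,s})v_\psi+2\sum_{s=1}^{n_1}L_{n_1-s}v_{(s,n_2,\dots,n_d)}=0.\]
We evaluate the last sum by \eqref{E1}, and use that $\pi(\bm n^{i,s})$ is invariant under $s\mapsto n_1+n_i-s$. The result is
\begin{equation}\label{E2}
\big(2h-n_1(n_1-1)\big)\pi(\bm n)+\sum_{i=2}^dn_i\Big(\sum_{s=1}^{n_i}\pi(\bm n^{i,s})-\sum_{s=1}^{n_1-1}\pi(\bm n^{i,s})\Big)=0.
\end{equation}

Choose $\bm n$ with $\pi(\bm n)\ne0$ and $\sum n_i^2$ minimal. Then $\pi(\bm n^{i,s})=0$ whenever $s$ lies strictly between $n_1$ and $n_i$. So the difference of sums in \eqref{E2} equals $2\pi(\bm n)$, $\pi(\bm n)$ or $0$, according as $n_i>n_1$, $n_i=n_1$ or $n_i<n_1$.

Let $a$ be the largest entry of $\bm n$, with multiplicity $e$. Placing it first, we get $2h=a(a-e)$. Suppose there is a next largest entry $b<a$, with multiplicity $e'$. Placing it first, we get $2h=b(b-e')-2ea$. Then $a(a+e)=b(b-e')$, which is impossible. Hence
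\[\bm n=(a,\dots,a),\qquad2h=a(a-d).\]

Suppose that $d\ge2$ and $a\ge2$. Put $\pi_0=\pi(a,\dots,a)$ and $\pi_1=\pi(a+1,a-1,a,\dots,a)$. Apply \eqref{E2} to the second tuple, once with $n_1=a+1$ and once with $n_1=a-1$. This gives
\[a(d+1)\pi_1+(a-1)\pi_0=0,\qquad a(d+1)\pi_1+(a+1)\pi_0=0.\]
So $\pi_0=0$, a contradiction.

Suppose that $d\ge2$ and $a=1$. Then $N=d$ and $2h=1-d\ne0$. But \eqref{E} with $j=d+1$ and $m=d$ reads $(d+1)h\,\pi(1,\dots,1)=0$, again a contradiction. Therefore $d=1$ and $a=N$.
\end{proof}

\begin{lemt}\label{l4}
One has $\nu=0$. Thus $\psi$ is exceptional.
\end{lemt}
\begin{proof}
Scale $w$ so that $v_N=v_\psi$. Let $(\cdot,\cdot)$ be the contravariant bilinear form on $U$ with $(v_\psi,v_\psi)=1$. Since $d=1$, equation \eqref{E1} and the case $j=2$ of \eqref{E} become
\[L_mv_s=-s\,v_{s+m},\qquad\sum_{s=1}^NL_{m-s}v_s=0\qquad(m>0).\]
Pair the second equation with $v_m$, and use $h=\binom N2$. We obtain
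\[\Big(\binom{N+1}2-\binom{m+1}2\Big)(v_m,v_m)=m\sum_{s>m}(v_s,v_s),\qquad1\le m<N.\]
By downward induction, $(v_m,v_m)$ is a positive real number for $1\le m\le N$.

Let $v^0$ be the component of $w$ of charge $0$, and let $m>0$. The part of charge $1$ in $\rho(H_{m,0})w=0$ is $I_mv^0=0$, so $v^0\in1\ot U$. Since $\rho(H_{m,1})=(\no{IX})_m+L_m+\nu X_m$, the part of charge $0$ in $\rho(H_{m,1})w=0$ is
\[L_mv^0=-\nu v_m.\]

The vector $\rho(H_{0,2})w$ is singular, has depth $N\ge1$, and has no component of positive charge. By Lemma \ref{l1} it is zero. Taking its part of charge $0$ and setting the $X_{-n}$ equal to zero, we find $\sum_sL_{-s}v_s=0$. Therefore
\[0=\sum_s(L_{-s}v_s,v^0)=-\nu\sum_s(v_s,v_s),\]
and $\nu=0$.
\end{proof}

For a $\Gamma$-graded $\CL$-module $S$, let $\mathrm{sing}(S)$ be the dimension of its space of singular vectors. The four lemmas show that
\begin{equation}\label{sing}
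\mathrm{sing}(M(\psi))=1\ \text{ if $\psi$ is not exceptional},\qquad\mathrm{sing}(M_l)\le2.
\end{equation}
Indeed, by Lemma \ref{l3} all homogeneous singular vectors of non-zero degree have the same depth $N$, which is determined by $h$, and the linear functional $\pi(N)$ is injective on them.

The last ingredient is duality. Let $x\mapsto x^t$ be the Chevalley anti-involution of $\dg$. By \eqref{loc}, the rules
\[x_{m,j}\mapsto(x^t)_{-m,j},\qquad K_{m,j}\mapsto K_{-m,j},\qquad H_{m,j}\mapsto H_{-m,j},\]
with the central elements fixed, define anti-involutions of $\CL$ and of $\fa$. For a subquotient $S$ of $M(\psi)$, let $S^\vee$ be its graded dual, made into an $\CL$-module by this anti-involution. The module $U$ has a non-degenerate contravariant form. The space $\CF$ has a non-degenerate form for which $I_n,X_n$ are adjoint to $I_{-n},X_{-n}$. By the formulas of Proposition \ref{free}, the product of these forms is contravariant. So $M(\psi)^\vee\cong M(\psi)$.

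\begin{lemt}\label{l5}
If $S\ne0$, $\mathrm{sing}(S)\le1$ and $\mathrm{sing}(S^\vee)\le1$, then $S$ is irreducible.
\end{lemt}
\begin{proof}
Submodules are graded, because $H_{0,1}$ and the $y_{0,0}$, $y\in\dfh$, detect the degree. Let $\gamma$ be a maximal degree of $S$. The components $S_\gamma$ and $S^\vee_\gamma$ consist of singular vectors. So they are one dimensional, and they lie in every non-zero submodule of $S$ and of $S^\vee$, respectively. If $W\subset S$ is a non-zero submodule, then $S_\gamma\subset W$. The submodule $W^\perp\subset S^\vee$ then does not contain $S^\vee_\gamma$, so it is zero.
\end{proof}

We can now finish the proof of Theorem \ref{key}. If $\psi$ is not exceptional, then $M(\psi)$ is irreducible by \eqref{sing}, self-duality and Lemma \ref{l5}. Now let $\psi=(0,\kappa+h_l\xi^2)$. By Lemma \ref{ferm}, each $S_l$ is non-zero, and the lowest eigenvalue of $H_{0,1}$ on it is $h_l$.

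If $\kappa\ne0$, then $M_l\cong S_l\oplus S_{l+1}\cong S_l^\vee\oplus S_{l+1}^\vee$. Each summand contains a non-zero singular vector, so $\mathrm{sing}(S_l)=\mathrm{sing}(S_l^\vee)=1$ by \eqref{sing}. Thus $S_l$ is irreducible. It contains the highest weight vector of $M_l$, so $S_l\cong V(\psi)$.

If $\kappa=0$ and $l=0$, then $V(\psi)=\C=S_0$. If $\kappa=0$ and $l\ge1$, then $S_l$ is a submodule and a quotient of $M_{l-1}$, so both $S_l$ and $S_l^\vee$ embed in $M_{l-1}$. Since $h_l>h_{l-1}$, neither image contains the highest weight vector of $M_{l-1}$. By \eqref{sing} and Lemma \ref{l5}, $S_l$ is irreducible. The elements $C$, $H_{0,0}$, $x_{m,j}$ and $K_{m,j}$ act on $M_{l-1}$ as zero. For $j\ge2$, the operator $\rho(H_{0,j})$ on $M_{l-1}$ is homogeneous of charge $1-j$, so it is locally nilpotent. Hence the highest weight of $S_l$ is $(0,h_l\xi^2)$. This proves (ii).

Finally, $Z(S_l)\ne Z(M_l)$ by Lemma \ref{ferm}. So $M(\psi)$ is reducible for every exceptional $\psi$, and the proof of (i) is complete. \qed

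\end{document}
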